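# Continuity and finiteness of the radii of convergence on Berkovich curves: a proof by determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poineau and Pulita proved that the radii of convergence of a connection on a quasi-smooth Berkovich curve are continuous, piecewise log-linear, and controlled by a locally finite graph. We give a short proof in full generality. It rests on a formula expressing all the radii at a generic point through the maximal minors of the truncated Taylor solution. We assume the structure theory of analytic curves and the cyclic vector theorem, but no theorem on $p$-adic differential equations.

## 1. Introduction

### The theorem

Let $K$ be a complete non-archimedean field of characteristic $0$, possibly trivially valued. Let $X$ be a quasi-smooth $K$-analytic curve, possibly non-strict, non-compact or with boundary. Let $\mathscr F$ be a vector bundle with connection on $X$. Working on each connected component, we assume that it has constant rank $n$. We write $D(c,s)$ for the open disc with centre $c$ and radius $s$.

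Fix a *weak triangulation* $S$: a locally finite set of points of type 2 or 3 whose complement is a disjoint union of virtual open discs and annuli. Its skeleton $\Gamma_S$ is the union of $S$ and the skeletons of these annuli.

Given $x\in X$, choose a complete extension $L/K$ and a point $a\in X(L)$ above $x$. The component of $X_L\setminus\Gamma_{S_L}$ containing $a$ is a disc, which we identify with $D(0,R)$ so that $a=0$. Let $\mathcal R_{S,i}(x)$ be the largest $\rho\in(0,1]$ such that $\mathscr F$ has $n-i+1$ independent horizontal sections on $D(0,\rho R)$. This is the definition of [PP1, §2.3]. It is independent of the choices, and hence invariant under extension of $K$.

**Theorem 1** (Poineau–Pulita). *The map $\mathcal R_S=(\mathcal R_{S,1},\dots,\mathcal R_{S,n})$ has the following properties.*

1. *It is continuous.*
2. *It is piecewise log-linear on every locally finite subgraph of $X$.*
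3. *Its log-slopes on any interval have the form $m/j$ with $m\in\mathbf Z$ and $1\le j\le n$.*
4. *It factors through a continuous retraction of $X$ onto a locally finite subgraph.*

### Earlier proofs

Continuity of the first radius is due to Christol–Dwork [CD], Baldassarri–Di Vizio [BDV] and Baldassarri [Ba], in increasing generality. Pulita [Pu] proved Theorem 1 for affinoid domains of the line. He argues by induction on $i$, using a finiteness criterion with six hypotheses and an analysis of the points where super-harmonicity may fail. Poineau and Pulita [PP1] reduced the general case to this one by constructing suitable finite étale maps to the line.

The simplest complete proof I know is Kedlaya's [Ke2]. It shares the main ingredients of the original proof but replaces its combinatorics by compactness. Kedlaya also proves constancy near points of type 4, a refinement not considered here. Both proofs build on the theory of subsidiary radii in [Ke1], with its decomposition and variation theorems.

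A simplified version by Baldassarri and Kedlaya is announced in [Ke2, Ke3]; I know of no public text. The short potential-theoretic proof in [PP2] covers only the first radius, and requires a boundaryless curve or an overconvergent connection.

### What is new

The first radius is easier than the others because Hadamard's formula expresses it through analytic functions. The two new ingredients here give all the radii the same advantage.

* **A determinant formula** (Theorem 3). At a generic point, $\sum_i\log^+(\rho/R_i)$ is the exponential growth rate of the maximal minors of the truncated Taylor solution.
* **A direct proof of transfer for all the radii** (Proposition 7). The maximum principle for these minors makes solutions converge beyond the generic disc.

The required convexity and harmonicity properties then come from Newton polygons of analytic functions. The proof works directly on $X$, with no separate treatment of the line, of positive genus or of boundary points. It needs no slope factorization, decomposition theorem, potential theory, finiteness criterion or finite map from a neighbourhood in $X$ to the line. In particular, it uses neither [Pu] nor the variation theorem [Ke1, Theorem 11.3.2].

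Several ideas are borrowed.

* Theorem 3 is an analogue of the Gérard–Levelt formula for formal irregularity [GL].
* The approximate inverse in Lemma 2 goes back to Robba [Ro].
* Proposition 7 was suggested by proofs of Oseledets' theorem through exterior powers [Ra].
* Integrality of slopes follows the classical route through Young's formula [Yo] and Frobenius [CD, Ke1], with solutions counted as in [BP]. We prove what we need of it.
* Combining convexity with discreteness of slopes, and concluding by compactness, follow [Ke1, Ke2].

## 2. The determinant formula

Let $F$ be a complete non-archimedean field of characteristic $0$ with a derivation $\partial$. Suppose that, for some $r>0$,
$$|\partial^m a/m!|\le r^{-m}|a|\qquad(a\in F,\ m\ge0).\tag{1}$$
Put $\omega=|p|^{1/(p-1)}$ if the residue characteristic is $p>0$, and $\omega=1$ otherwise. Then $|m!|=\omega^me^{o(m)}$.

Vectors and matrices carry the maximum norm, and $|\sum c_mT^m|_\rho=\sup|c_m|\rho^m$. The Taylor map $\tau(a)=\sum\partial^m(a)T^m/m!$ is a homomorphism of differential rings from $F$ to $(F[[T]],d/dT)$. It satisfies $|\tau(a)|_\rho=|a|$ for $\rho\le r$.

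Fix an $n\times n$ matrix $G$ over $F$. The solution of $f'=\tau(G)f$ with initial value $v\in F^n$ is
$$f_v=\sum_{m\ge0}Y_mv\,T^m,\qquad Y_0=1,\quad (m+1)Y_{m+1}=\partial Y_m+Y_mG.\tag{2}$$
By this recursion, $|Y_m|$ grows at most exponentially.

For $0<\rho\le r$, let $V_\rho$ be the space of those $v$ for which $f_v$ converges on $|T|<\rho$. Its dimension is unchanged by extending the coefficient field of the series, since all norms on a finite-dimensional $F$-space are equivalent. There are *radii* $0<R_1\le\dots\le R_n\le r$ and an *adapted basis* $v_1,\dots,v_n$ such that $V_\rho=\langle v_i:R_i\ge\rho\rangle$. Put
$$h(\rho)=\sum_{i=1}^n\log^+(\rho/R_i)=\int_0^\rho(n-\dim V_\sigma)\,d\log\sigma .$$
Knowing $h$ on $(0,\rho_0]$ is equivalent to knowing all the numbers $\min(R_i,\rho_0)$.

For any $\rho>0$, define norms on $F^n$ by
$$\|v\|_{\rho,N}=\max_{m\le N}|Y_mv|\rho^m\ \ge |v|.$$
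Hadamard's formula gives lower bounds for these norms only along subsequences. The next lemma gives a bound uniform in $N$ and $v$.

**Lemma 2.** *For $0<\sigma<\rho\le r$ there is $c>0$ such that, for all $v$ and $N$,*
$$\|v\|_{\rho,N}\ge c\,(\rho/\sigma)^N\operatorname{dist}(v,V_\sigma).$$

*Proof.* **Suppose first that $V_\sigma=0$.** For a row vector $\ell$, let $\nu(\ell)$ be the infimum of $\max|b_m|\sigma^{-m}$ over all finite expressions $\ell=\sum b_mY_m$ with row vectors $b_m$. This is a seminorm. If it were nonzero, some nonzero linear form $\ell\mapsto\ell v$ would be bounded for it. We would then have $|Y_mv|=O(\sigma^{-m})$, so $v\in V_\sigma$, a contradiction. Hence $\nu=0$, and there is a finite matrix identity
$$1=\sum B_mY_m,\qquad |B_m|\le\sigma^m/2.$$

Put $\nabla=d/dT-\tau(G)$. By induction, $(d/dT)^m/m!=\tau(Y_m)+Q_m\nabla$, where $Q_m$ is a matrix differential operator with coefficients in $\tau(F)$. Therefore
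$$\sum\tau(B_m)\frac{(d/dT)^m}{m!}=1+Q\nabla$$
with $Q$ bounded for $|\cdot|_\sigma$. The left side has operator norm at most $1/2$. Thus $|f|_\sigma\le C|\nabla f|_\sigma$ for every polynomial vector $f$.

Take for $f$ the truncation of $f_v$ in degrees $\le N$. Then $T^N$ divides $\nabla f$, so
$$|v|\le C|\nabla f|_\sigma\le C(\sigma/\rho)^N|\nabla f|_\rho\le C'(\sigma/\rho)^N\|v\|_{\rho,N}.$$

**In general,** let $\partial$ act coefficientwise on $F[[T]]$. The derivation $\partial-d/dT$ kills $\tau(F)$, commutes with $d/dT$, and preserves convergence on $|T|<\sigma$. It therefore sends $f_v$ to $f_{\partial v-Gv}$, and $V_\sigma$ is stable under $\partial-G$.

A substitution $f=\tau(A)\tilde f$ with $A\in\mathrm{GL}_n(F)$ replaces $G$ by $A^{-1}(GA-\partial A)$. Since $\rho\le r$, it changes the truncated norms by factors bounded independently of $N$. Choosing the last columns of $A$ to span $V_\sigma$, we may assume that
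$$V_\sigma=0\oplus F^{n-k},\qquad G=\begin{pmatrix}G_1&0\\G_3&G_2\end{pmatrix}.$$

The system $G_2$ has a fundamental matrix $Z$ converging on $|T|<\sigma$. It is invertible there, because $(\det Z)'=\tau(\operatorname{tr}G_2)\det Z$ prevents $\det Z$ from vanishing. Any solution $f_1$ of $G_1$ on this disc thus extends to a solution $\bigl(f_1,\ Z\int Z^{-1}\tau(G_3)f_1\bigr)$ of $G$ on the same disc. This forces $f_1(0)=0$. So the first case applies to $G_1$, and gives the inequality. ∎

Stack $Y_0,\dots,Y_N$ into a matrix with $n$ columns, giving the rows of $Y_m$ the weight $\rho^m$. Weight the absolute value of a minor by the product of the weights of its rows. Let $M_N(\rho)$ be the largest weighted $n\times n$ minor.

More generally, apply the stacked matrix to vectors $w_1,\dots,w_k$, and let $\|w_1\wedge\dots\wedge w_k\|_{\rho,N}$ be the largest weighted $k\times k$ minor of the result. Its logarithm is convex in $\log\rho$. For $k=n$ it equals $|\det(w_1,\dots,w_n)|\,M_N(\rho)$.

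For any weighted maximum norm and independent $w_1,\dots,w_k$, we have
$$\|w_1\wedge\dots\wedge w_k\wedge w\|=\|w_1\wedge\dots\wedge w_k\|\cdot\operatorname{dist}_{\|\cdot\|}(w,\langle w_1,\dots,w_k\rangle).\tag{3}$$
Indeed, Laplace expansion gives $\le$. For $\ge$, choose a largest minor of $w_1,\dots,w_k$ and subtract from $w$ the combination of the $w_i$ that kills its entries in those rows. Then add the row in which the remainder is largest.

**Theorem 3.** *For an adapted basis, $0<\rho\le r$ and $0\le k\le n$,*
$$\lim_{N\to\infty}\frac1N\log\|v_1\wedge\dots\wedge v_k\|_{\rho,N}=\sum_{i\le k}\log^+(\rho/R_i).$$
*In particular, $h(\rho)=\lim\frac1N\log M_N(\rho)$.*

*Proof.* By (3), the norm is the product of the distances $d_i$ from $v_i$ to $\langle v_{i+1},\dots,v_k\rangle$ for $\|\cdot\|_{\rho,N}$. Hadamard's formula gives
$$d_i\le\|v_i\|_{\rho,N}\le\max(1,\rho/R_i)^Ne^{o(N)}.$$
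Each $d_i$ is bounded below by a positive constant. If $R_i<\sigma<\rho$, then $V_\sigma\subset\langle v_{i+1},\dots,v_n\rangle$, so Lemma 2 gives $d_i\ge c(\rho/\sigma)^N$. Let $\sigma$ tend to $R_i$. ∎

**Corollary 4** (Young's formula). *Let $G$ be the companion matrix of $P=\sum_{j\le n}a_j\partial^j$, with $a_n=1$. For $\rho<\omega r$,*
$$h(\rho)=\log\max_j|a_j|(\rho/\omega)^{n-j}.$$

*Proof.* Put $\lambda=\omega/\rho>1/r$. The norm $|\sum c_j\partial^j|_\lambda=\max|c_j|\lambda^j$ is multiplicative: by (1), a product of operators differs from their commutative product by terms of smaller norm. Hence (3) gives
$$|P\wedge\partial P\wedge\dots\wedge\partial^{N-1}P|_\lambda=\prod_{j<N}\lambda^j|P|_\lambda .$$

Write scalar solutions as $\sum z_mT^m/m!$. The vectors $(z_m)_{m<N+n}$ form the annihilator of these $N$ operators. The maximal minors of a subspace and the complementary minors of its annihilator agree up to signs and a common factor. For the standard basis of solutions that factor is $1$, since $P$ is monic. If $z_m$ is given weight $\lambda^{-m}$, the largest minor of the solutions is therefore
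$$\prod_{m<N+n}\lambda^{-m}\ \prod_{j<N}\lambda^j|P|_\lambda=\lambda^{-n(n-1)/2}\bigl(\lambda^{-n}|P|_\lambda\bigr)^N.$$
The norm $\max_{m<N+n}|z_m|\lambda^{-m}$ agrees with $\|\cdot\|_{\rho,N}$ up to factors $e^{o(N)}$. By (3), so do the corresponding norms of wedges. Apply Theorem 3. ∎

## 3. Curves

Until the last step of §7, assume that **$K$ is algebraically closed and spherically complete, with $|K^\times|=\mathbf R_{>0}$.** All points then have type 1 or 2. "Almost all" means all but finitely many. In a disc or annulus, $\eta_{c,s}$ denotes the point with centre $c$ and radius $s$.

### Standard facts

We use the following facts about curves; see [Be, Chapter 4], [Du, Chapters 3–5] and, for residue classes, [Bo].

**(C1)** A point of type 1 has a basis of neighbourhoods that are open discs. A point $x$ of type 2 has a basis of *star neighbourhoods* $U$. This means that $U\setminus\{x\}$ is a disjoint union of open discs and finitely many open annuli, one for each branch at $x$. After shrinking, the closures of the skeletons of the annuli are segments $[x,x']$, called *edges*. The *star* is the union of $x$ and the edges. Its complement in $U$ is a disjoint union of open discs, each with one boundary point, which lies on the star.

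**(C2)** For $x$ of type 2, the local ring $\mathscr O_x$ is a dense subfield of $\mathscr H(x)$. The residue field of $\mathscr H(x)$ is the function field of a smooth projective curve $C_x$. The branches at $x$ correspond to almost all closed points of $C_x$. If $f\in\mathscr O_x$ and $|f(x)|=1$, then $\log|f|$ is affine near $x$ along a branch $b$, with outgoing slope $-\operatorname{ord}_b\tilde f$.

**(C3)** Every sufficiently small affine open subset of $C_x$ is the reduction of an affinoid domain $Y$, consisting of $x$ and almost all the discs of $U\setminus\{x\}$. Suppose that $t\in\mathscr O(Y)^\circ$ reduces to an étale map to $\mathbf A^1$. Then, over any complete extension of $K$, it maps the residue class of each rational point isomorphically onto an open disc of radius $1$.

**(C4)** For $f\neq0$ analytic on a disc or annulus, $\log|f(\eta_{c,s})|$ is convex and piecewise affine in $\log s$. Its slope jumps at $s$ by the number of zeros on $|t-c|=s$. On a disc, its left slope is the number of zeros in $D(c,s)$. In particular, if an open disc $B$ has boundary point $y$ and $f$ is analytic near $B\cup\{y\}$, then $|f|\le|f(y)|$ on $B$.

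### Intrinsic radii

Let $y$ have type 2, and let $a\in X(L)$ lie above $y$. The *generic disc* $B_y$ is the largest open disc around $a$ in the fibre over $y$. It is the residue class of $a$ in (C3). For $y=\eta_{c,s}$ it is $D(a,s)$.

Let $I_1(y)\le\dots\le I_n(y)$ be the radii defined as in §1, but using the disc $B_y$. Thus $\mathcal R_{S,i}=I_i$ on $\Gamma_S$.

For an open disc $B\subset X$, let $\mathcal R_{B,i}$ be the radii of $\mathscr F|_B$ for the empty triangulation. If $B$ is a component of $X\setminus\Gamma_S$, these are the $\mathcal R_{S,i}$. Identify $B$ with $D(0,1)$. For $s<1$ and any point $z\in D(c,s)$,
$$\min(\mathcal R_{B,i}(\eta_{c,s}),s)=s\,I_i(\eta_{c,s}),\qquad \max(\mathcal R_{B,i}(\eta_{c,s}),s)=\max(\mathcal R_{B,i}(z),s).\tag{4}$$
The first equality is the definition. The second holds because rational lifts of $z$ and $\eta_{c,s}$ are centres of the same discs of radius greater than $s$. Multiplying the two gives
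$$\mathcal R_{B,i}(\eta_{c,s})=I_i(\eta_{c,s})\max(\mathcal R_{B,i}(c),s).\tag{5}$$

### Charts

A *chart* is an open set with a basis of $\mathscr F$ and a function $t$ such that $dt$ generates $\Omega^1$. Put $\partial=d/dt$ and write the equation for horizontal sections as $\partial f=Gf$. The matrices $Y_m$ of (2), and hence all the minors of the stacked matrix, are analytic on the chart.

Say that *$t$ has radius $r$ at $y$* if it maps $B_y$ isomorphically onto a disc of radius $r$. The pull-back of $f\in\mathscr O_y$ to $B_y$ has constant absolute value $|f(y)|$ and Taylor series $\tau(f)$. Cauchy's inequalities therefore give (1) for $F=\mathscr H(y)$. The radii of §2 are $R_i(y)=rI_i(y)$, and Theorem 3 reads
$$h(y,\rho)=\lim_{N\to\infty}\frac1N\log M_N(y,\rho)\qquad(\rho\le r).\tag{6}$$
The quantities $R_i$, $h$ and $M_N$ always refer to the chart in use.

## 4. Integer slopes

Let $x$ have type 2. Choose a chart at $x$ with $|t(x)|=1$ and $d\tilde t\ne0$. By (C3), $t$ has radius $1$ at $x$.

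Call a branch $b$ *regular* if $\tilde t-\tilde c$ is a uniformizer at $b$ for some $c\in K$ with $|c|=1$. Almost all branches are regular. Any given branch is regular for a suitable $t$: lift $1$ plus a uniformizer.

On a regular branch $\log|t-c|$ has outgoing slope $-1$, so $t$ identifies a small annulus in that branch with $\{s_0<|t-c|<1\}$. Put $x_s=\eta_{c,s}$ and $x_1=x$. Then $t$ has radius $s$ at $x_s$.

**Proposition 5.**

*(a) On a regular branch, for each $\rho<1$ there is $m\in\mathbf Z$ such that $h(x_s,\rho)=h(x,\rho)+m\log s$ for $s$ near $1$.*

*(b) Fix $\rho_0<1$. On almost every branch, for $s$ near $1$, we have $h(x_s,\rho)=h(x,\rho)$ for all $\rho\le\rho_0$.*

*Proof.* Fix $\rho_0<1$. We pass to the variable $u=t^q$ in order to apply Corollary 4. Put
$$\psi(\rho)=|(1+T)^q-1|_\rho=\prod_{\zeta^q=1}\max(\rho,|\zeta-1|).$$
In residue characteristic $0$, take $q=1$. In residue characteristic $p$, take $q=p^k$ with $k$ large, noting that $\psi(\rho_0)\le\max(|p|,\rho_0)^k$. In either case we obtain $\psi(\rho_0)<\omega$, and $|\zeta-1|<1$ for all $\zeta\in\mu_q$.

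*Step 1: the substitutions $t\mapsto\zeta t$ act on $\mathscr O_x$.* Let $f\in\mathscr O_x$, scaled so that $|f(x)|\le1$, and put $f_m=t^m\partial^mf/m!$. The operator $\partial$ is bounded on an affinoid neighbourhood of $x$. So $|f_m|\le C^{m+1}$ on some star neighbourhood, with $C\ge1$, while $|f_m(x)|\le1$ by (1). Shorten every edge to a fraction $\varepsilon$ of its length. By (C4), $|f_m|\le C^{\varepsilon(m+1)}$ on the resulting neighbourhood. Taking $\varepsilon$ small, we see that
$$f^\zeta=\sum_m(\zeta-1)^mf_m$$
converges near $x$.

By Taylor's formula, $f^\zeta(t)=f(\zeta t)$ on $B_x$, and also near $x$ on each regular branch. Restriction of the field $\mathscr O_x$ to a branch is injective. Hence $\mu_q$ acts on $\mathscr O_x$ by field automorphisms commuting with $\partial_u=(qt^{q-1})^{-1}\partial$. If $E$ is the fixed field, then $\mathscr O_x=\bigoplus_{j<q}t^jE$.

Substituting $f=\sum_{j<q}t^jz_j(u)$ turns $\partial f=Gf$ into a system of rank $nq$ over $(E,\partial_u)$. The cyclic vector theorem [Ke1, Theorem 5.4.2] says that every system over a field of characteristic $0$ with nonzero derivation is equivalent to a companion system. So ours is equivalent to that of a monic operator
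$$P=\sum_{j\le nq}a_j\partial_u^j,\qquad a_j\in E.$$

*Step 2: counting solutions.* Let $y=x_s$ on a regular branch, with $s\le1$ close to $1$. Then the preceding equivalence is defined at $y$, and
$$s>\rho_0,\qquad s>\max_\zeta|\zeta-1|,\qquad \psi(\rho_0)<\omega s^q.$$
Put $t_0=t(y)$. The map $u$ is the quotient of $B_y=D(t_0,s)$ by $\mu_q$, with image $D(t_0^q,s^q)$. The elements of $\mathscr H(y)$ whose pull-back to $B_y$ is invariant form a complete subfield, stable under $\partial_u$ and containing the $a_j(y)$. Cauchy's inequalities on the image disc show that this subfield satisfies (1) for $\partial_u$, with $r=s^q$. So §2 applies to $P$; write $h_P$ for its function $h$.

For $\sigma\le\rho_0$, put $g(\sigma)=\#\{\zeta\in\mu_q:|\zeta-1|<\sigma\}$. Then $d\log\psi=g\,d\log\sigma$. The factorization $u-t_0^q=\prod(t-\zeta t_0)$ shows that the preimage of $D(t_0^q,\psi(\sigma))$ consists of $q/g(\sigma)$ disjoint discs $D(\zeta t_0,\sigma)$. Their centres all lie above $y$, so each carries $\dim V_\sigma$ independent solutions of $G$. Solutions of $P$ on a disc correspond to solutions of $G$ on its preimage. Hence
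$$h_P(\psi(\rho))=\int_0^\rho\Bigl(nq-\frac q{g(\sigma)}\dim V_\sigma\Bigr)g(\sigma)\,d\log\sigma=q\,h(y,\rho)+C(\rho),$$
where $C(\rho)=nq\int_0^\rho(g-1)\,d\log\sigma$ is finite and independent of $y$. Corollary 4 now gives
$$q\,h(x_s,\rho)=\log\max_j|a_j(x_s)|\bigl(\psi(\rho)/\omega\bigr)^{nq-j}-C(\rho)\qquad(\rho\le\rho_0).\tag{7}$$

*Step 3: slopes.* For $a_j\ne0$, the function $\log|a_j(x_s)|$ is affine in $\log s$ near $s=1$, by (C2). Being invariant, $a_j$ is a function of $u$ on a small annulus of the branch. The map $u$ sends $x_s$ to $\eta_{c^q,s^q}$, so the slope is divisible by $q$. With (7), this proves (a). On almost every branch all these slopes vanish, by (C2). This proves (b). ∎

## 5. The radii along a branch

**Proposition 6.** *Along any branch at a point $x$ of type 2, each $\log I_i$ is affine on some closed segment $[x,x']$. Its slope has the form $m/j$ with $m\in\mathbf Z$ and $1\le j\le n$.*

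*Proof.* Choose $t$ so that the branch is regular. Put $\ell_i(s)=-\log I_i(x_s)$ and $H_i=\ell_1+\dots+\ell_i$. Thus $\ell_1\ge\dots\ge\ell_n\ge\ell_{n+1}:=0$. Convexity and derivatives refer to the variable $\log s$.

*Convexity.* By (6) and (C4), $h(x_s,\rho)$ is jointly convex in $(\log s,\log\rho)$ on the region $\rho\le s$. The definition of $h$ gives
$$H_i(s)=\min_{\rho\le s}\bigl(h(x_s,\rho)+i\log(s/\rho)\bigr),$$
with the minimum attained at $\rho=R_i(x_s)$. So $H_i$ is convex. In particular, all the $\ell_i$ are differentiable outside a countable set.

*Derivatives.* Let $s<1$ be a point where they are all differentiable. Apply Proposition 5(a) at $x_s$, with the coordinate $1+(t-c)/\gamma$, where $|\gamma|=s$. It shows that $h(x_s,\rho)$ has integer derivative at $s$ for each fixed $\rho<s$.

If $\ell_i(s)=0$, then $\ell_i$ has a minimum at $s$, so $\ell_i'(s)=0$. Otherwise, suppose that exactly $j$ of the functions $\ell_k$ take the value $\ell_i(s)$ at $s$. Being ordered, they have the same derivative there. Subtracting the derivatives of $h$ for $\rho$ just above and just below $R_i(x_s)$ gives $j\ell_i'(s)\in\mathbf Z$.

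*The endpoint.* By Proposition 5(a), $h(x_s,\rho)\to h(x,\rho)$ as $s\to1$, for each $\rho<1$. These functions are convex in $\log\rho$, so their slopes $\#\{i:R_i(x_s)<\rho\}$ converge whenever $\rho$ is not one of the $R_i(x)$. Hence every $\ell_i$ is continuous at $1$.

Call $i$ a *break* if $i=0$ or $\ell_i(1)>\ell_{i+1}(1)$. For a break $i>0$, choose $\rho$ with $\ell_i(1)>-\log\rho>\ell_{i+1}(1)$. Near $1$ we have $H_i(s)=h(x_s,\rho)+i\log(s/\rho)$, which is affine by Proposition 5(a).

If $i$ lies between consecutive breaks $j<k$, then
$$H_i\ge\frac{(k-i)H_j+(i-j)H_k}{k-j}.$$
If $i$ lies beyond the last break $j$, then $H_i\ge H_j$. In both cases equality holds at $s=1$.

Thus each convex function $H_i$ has, near $1$, an affine minorant that touches it at $1$. Its derivative is therefore bounded above. The derivative is also nondecreasing, and lies in $\frac1{n!}\mathbf Z$ outside a countable set. So it is constant near $1$. The $\ell_i$ are then affine near $1$, with the slopes found above. ∎

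## 6. Discs on which the radii are constant

Call an open disc $B\subset X$ with boundary point $y$ *flat* if $\mathcal R_{B,i}$ is identically equal to $I_i(y)$ for every $i$.

**Proposition 7** (Transfer). *Suppose that a chart contains $B\cup\{y\}$, that $t$ identifies $B$ with a disc of radius $1$, and that $t$ has radius $1$ at $y$. Write $I_i=I_i(y)$. Suppose that*
$$R_i(\eta_{c,s})=I_i\quad\text{for $s$ near $1$, whenever }I_i<1.\tag{$*$}$$
*Then $B$ is flat.*

*Proof.* Condition $(*)$ does not depend on $c\in B(K)$, so let $c$ be arbitrary. The maximum principle for the minors gives
$$M_N(z,\rho)\le M_N(y,\rho)\qquad(z\in B,\ \rho>0).\tag{8}$$

*Step 1: inside the generic discs.* Fix $\rho<1$. By (6), (8) and (C4), the function $h(\eta_{c,s},\rho)$ is convex in $\log s$ for $\rho\le s<1$, and is at most $h(y,\rho)$. By $(*)$ it attains this bound for $s$ near $1$. So it is constant. As $\rho$ is arbitrary,
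$$R_i(\eta_{c,s})=\min(I_i,s)\qquad(0<s<1).\tag{9}$$
By (4), $\mathcal R_{B,i}(c)\le s$ whenever $I_i<s<1$. Hence $\mathcal R_{B,i}(c)\le I_i$.

*Step 2: beyond the generic discs.* Fix $i$ and put $\rho=I_i$. Let $k$ be the number of indices $j$ with $I_j<\rho$. Choose $I_k<\sigma<s<\rho$, where $I_0=0$, and work over $\mathscr H(z)$ with $z=\eta_{c,s}$.

By (9), the radii at $z$ are $I_1,\dots,I_k,s,\dots,s$. Take an adapted basis and put $W=\langle v_1,\dots,v_k\rangle$, a complement of $V_\sigma$. Let $w$ be one of $v_{k+1},\dots,v_n$. We claim that $f_w$ converges on $|T|<\rho$.

The function $\frac1N\log\|v_1\wedge\dots\wedge v_k\|_{\rho',N}$ is convex in $\log\rho'$. At $\rho'=\sigma$ and $\rho'=s$, Theorem 3 shows that it tends to $\sum_{j\le k}\log(\rho'/I_j)$. Extrapolating by convexity to $\rho'=\rho$ gives
$$\|v_1\wedge\dots\wedge v_k\|_{\rho,N}\ge e^{Nh(y,\rho)-o(N)}.$$
On the other hand, (8) and formula (6) at $y$ give
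$$\|v_1\wedge\dots\wedge v_n\|_{\rho,N}\le e^{Nh(y,\rho)+o(N)}.$$
By (3), the ratio of the second norm to the first is a product of $n-k$ distances, each bounded below by a positive constant. We may take the first of them to be the distance from $w$ to $W$. Hence there are $w_N\in W$ with
$$\|w-w_N\|_{\rho,N}\le e^{o(N)}.$$

Since $\|w\|_{s,N}\le e^{o(N)}$, we also have $\|w_N\|_{s,N}\le e^{o(N)}$. Lemma 2 then shows that $w_N$ is exponentially small:
$$|w_N|\le(\sigma/s)^Ne^{o(N)}.$$
Choose $C$ with $|Y_m(z)|\rho^m\le C^m$ for all $m$, and an integer $A\ge1$ with $C(\sigma/s)^A\le1$. Taking $N=Am$ gives
$$|Y_m(z)w|\rho^m\le\max\bigl(\|w-w_N\|_{\rho,N},\ C^m|w_N|\bigr)\le e^{o(m)}.$$
This proves the claim.

Since $i>k$, we obtain $\mathcal R_{B,i}(z)\ge\rho>s$, and so $\mathcal R_{B,i}(c)\ge I_i$ by (4). Thus $\mathcal R_{B,i}=I_i$ at all points of type 1. By (5) and (9), the same holds at all points of type 2. ∎

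**Corollary 8.** *If $x$ has type 2, almost all branches at $x$ are represented by flat discs.*

*Proof.* Take a chart as in §4, and choose $\rho_0<1$ larger than every $I_i(x)$ that is less than $1$. For almost every branch, (C3) provides a disc in the chart with coordinate $t$, and Proposition 5(b) gives $(*)$. ∎

**Corollary 9.** *Suppose that a chart is an open annulus with coordinate $t$, and that every $\log I_i$ is affine on its skeleton. Then every component of the complement of the skeleton is flat.*

*Proof.* Let $B$ be such a disc, with boundary $y=\eta_{0,s}$. Let $z\in B$ be a point of radius $s'\in(0,s)$. Take $\rho\le s'$ different from all the $R_i(y)$. Then $h(\cdot,\rho)$ is affine along the skeleton between the points $y_\pm=\eta_{0,se^{\pm\varepsilon}}$, for some $\varepsilon>0$.

Choose a minor $\Delta_N$ realizing $M_N(y,\rho)$, and let $Z_N$ be its number of zeros on $|t|=s$. By (C4) and (6),
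$$\varepsilon Z_N\le\log\frac{|\Delta_N(y_+)|\,|\Delta_N(y_-)|}{|\Delta_N(y)|^2}\le\log\frac{M_N(y_+,\rho)M_N(y_-,\rho)}{M_N(y,\rho)^2}=o(N).$$
Applying (C4) on $B$ gives $|\Delta_N(z)|\ge(s'/s)^{Z_N}|\Delta_N(y)|$. Therefore $h(z,\rho)\ge h(y,\rho)$. The maximum principle gives the opposite inequality.

By continuity in $\rho$, equality holds for all $\rho\le s'$. Hence $R_i(z)=\min(R_i(y),s')$. After rescaling $t$, this gives $(*)$. ∎

## 7. Proof of Theorem 1

### The local statement

Near a point of type 1, $\mathcal R_S$ is constant, by (4) and the positivity of the radii.

Let $x$ have type 2. We claim that it has arbitrarily small star neighbourhoods $U$ with these two properties:

* **(A)** Each $\log\mathcal R_{S,i}$ is affine on each edge, with slope of the form stated in Theorem 1.
* **(B)** On $U$, the map $\mathcal R_S$ factors through the continuous retraction onto the star.

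Start with $U$ such that $U\cap S\subset\{x\}$. By Corollary 8, almost all components of $U\setminus\{x\}$ are flat discs. Shrink each of the others to an annulus that is a chart and on whose edge Proposition 6 applies. By Corollary 9, all discs in the complement of the star are now flat. These properties persist when the edges are shortened.

For (A), shorten each edge so that it lies either in $\Gamma_S$ or on a path $s\mapsto\eta_{c,s}$ in the closure of a component $D\simeq D(0,1)$ of $X\setminus\Gamma_S$. In the first case, $\mathcal R_{S,i}=I_i$. In the second case, use (5), which also holds at the boundary point of $D$ with $s=1$. After a further shortening, the factor $\max(\mathcal R_{D,i}(c),s)$ is log-linear with integer slope. So (A) follows from Proposition 6.

For (B), let $B$ be a disc in the complement of the star, with boundary $y$. It misses $S$, so it lies in a component $D$ of $X\setminus\Gamma_S$. If $B=D$, then $y\in\Gamma_S$, and flatness says that $\mathcal R_S=\mathcal R_S(y)$ on $B$. Otherwise $B=D(c,s)$ and $y=\eta_{c,s}$ in $D$. For $z\in B$, flatness and (4) give
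$$\min(\mathcal R_{D,i}(z),s)=s\,\mathcal R_{B,i}(z)=s\,I_i(y)=\min(\mathcal R_{D,i}(y),s).$$
The maxima with $s$ also agree, by (4). So $\mathcal R_S(z)=\mathcal R_S(y)$, which proves (B).

The local statement gives continuity at once. By compactness, it also divides every closed segment into finitely many pieces on which $\mathcal R_S$ is log-linear with the required slopes. This proves assertions 1–3 under the assumptions of §3.

### Arbitrary $K$, and the graph

Now let $K$ be arbitrary. Choose an extension $L$ satisfying the assumptions of §3, and let $\pi:X_L\to X$ be the projection. It is proper and surjective, hence a quotient map, and $\mathcal R_S\circ\pi=\mathcal R_{S_L}$. So $\mathcal R_S$ is continuous.

Lengths on $X$ are defined by moduli of annuli after extension of scalars, and every closed segment of $X$ is a finite union of isometric images of segments of $X_L$. Assertions 2 and 3 therefore descend as well.

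For assertion 4, take the skeleton $\Sigma$ of a triangulation of $X$ [Du, Théorème 5.1.14]. It is a locally finite graph whose complement is a disjoint union of relatively compact virtual open discs. The retraction $\delta:X\to\Sigma$ is continuous and proper. Let $\delta_L:X_L\to\Sigma_L$ be the corresponding retraction over $L$.

The space $X_L$ is locally compact and paracompact. It therefore has a locally finite cover by relatively compact neighbourhoods from the local statement. Let $Z$ be the locally finite set of centres and endpoints of their stars. Put
$$\Gamma'=\Sigma_L\cup\bigcup_{z\in Z}[z,\delta_L(z)],\qquad \Gamma=\pi(\Gamma')=\Sigma\cup\bigcup_{z\in\pi(Z)}[z,\delta(z)].$$
Both are locally finite graphs, because $\pi$, $\delta$ and $\delta_L$ are proper. Each component of the complement of either graph has a single boundary point. Sending each component to that point defines a continuous retraction onto the graph.

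A segment with both ends in $\Gamma'$ lies in $\Gamma'$, so $\Gamma'$ contains all the stars of the cover. By (B), $\mathcal R_{S_L}$ is locally constant outside $\Gamma'$. Since $\pi$ is a quotient map, $\mathcal R_S$ is locally constant outside $\Gamma$. It is thus constant on each component of $X\setminus\Gamma$, and by continuity it takes the same value at the boundary point. Hence $\mathcal R_S$ factors through the retraction $X\to\Gamma$. ∎
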